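\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\LCS}{LCS}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On common subsequences of words with prescribed letter frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the zero-rate threshold for adversarial deletions for binary codes of every weight and, over any alphabet, for every composition with at most two frequent letters. We also show that any three long binary words contain a pair of span at most $2+\sqrt2+o(1)$, which is sharp.
\end{abstract}

\section{Introduction}
We study the largest fraction of adversarial deletions that a code of positive rate can correct. Bukh, Guruswami, and H\aa stad~\cite{BGH} showed that over $k$ letters it is at least $1-2/(k+\sqrt k)$. Guruswami, He, and Li~\cite{GHL} proved it is smaller than $1-1/k$. Recently Hamai~\cite{Ha} proved it equals $\sqrt2-1$ when $k=2$.

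We go further in two directions. First, we prescribe the frequencies of the letters. We construct codes of every composition and prove they are optimal whenever at most two letters are frequent. This covers all binary weights and all ternary compositions whose rarest letter has frequency at most $0.226$. Second, we describe all the asymptotic linear bounds that can hold for common subsequences of the subwords of two binary words with given frequencies. No similarity between the two words is assumed. Consequently, for the span problem three words already force the constant that Hamai obtained for exponentially large codes. We do not determine the threshold for unrestricted codes over $k\geq3$ letters, see Section~\ref{S7}.

The proofs rely on two known devices: the nested oscillating words of~\cite{BGH}, and the pair of bounded walks with levels of~\cite{Ha}. The main results are Theorems~\ref{PairTh} and~\ref{CodeTh}. They are stated in Sections~\ref{S3} and~\ref{S4}, after the definitions of Section~\ref{S2}, and proved in Sections~\ref{S5} and~\ref{S6}.

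\section{Words and codes}\label{S2}
We regard a word $x$ of length $n$ over $[k]=\{1,\dots,k\}$ as a step function on $[0,n]$. If $I$ is an interval with integer endpoints, $x_I$ is the corresponding subword. The \emph{composition} of $x$ is the probability vector formed by the frequencies of its letters. We write $\LCS(x,y)$ for the length of a longest common subsequence. Such a subsequence consists of \emph{matches}, that is, pairs of equal letters.

\paragraph{Deletion codes.} A set $C\subset[k]^n$ corrects a fraction $\delta$ of deletions if $\LCS(x,y)<(1-\delta)n$ for all distinct $x,y\in C$.

\begin{Def}
Let $p$ be a probability vector. The threshold $\delta(p)$ is the supremum of all $\delta\geq0$ with the following property. There are $R>0$ and, for infinitely many $n$, codes $C_n\subset[k]^n$ with $|C_n|\geq2^{Rn}$ that correct a fraction $\delta$ of deletions and whose compositions tend to $p$ uniformly. We set $\delta(p)=0$ if there is no such $\delta$.
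\end{Def}
There are only polynomially many compositions, so the threshold for unrestricted codes is $\sup_p\delta(p)$. For Hamming distance and two letters, the counterpart of $\delta(p)$ is the classical bound $2p_1p_2$ on the relative distance of constant weight codes.

\paragraph{Span.} The span of a common subsequence is the sum of the lengths of the two shortest subwords containing it. Lower bounds for the span per matched letter, valid for all subsequences of length comparable with $n$, are what allows a family of words to serve as an inner code in~\cite{BGH}. The binary words built there have span at least $2+\sqrt2-o(1)$ per letter. Matching a single letter gives at most $4$. To the best of our recollection, the question how many words are needed to force a span bounded away from $4$ was raised in~\cite{GHL}.

\section{Admissible slopes}\label{S3}
\begin{Def}
Let $p$ and $q$ be probability vectors, let $\lambda,\mu>0$. The quadruple $(p,q,\lambda,\mu)$ is \emph{admissible} if there is a sequence of pairs $x,y\in[k]^n$, $n\to\infty$, whose compositions tend to $p$ and $q$ and such that
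\begin{equation}\label{Adm}
\LCS(x_I,y_J)\leq\lambda|I|+\mu|J|+o(n)\qquad\text{uniformly in }I,J.
\end{equation}
\end{Def}
Consider the function
\begin{equation}\label{Phi}
\Phi(p,q,\lambda,\mu)=\lambda\mu-\sum_{\sigma=1}^k(p_\sigma-\lambda)_+(q_\sigma-\mu)_+ .
\end{equation}
It is concave in $(p,\lambda)$ and concave in $(q,\mu)$, though not jointly.

\begin{Th}\label{PairTh}
If $\Phi(p,q,\lambda,\mu)\geq0$, then $(p,q,\lambda,\mu)$ is admissible. The converse holds provided at most two terms of the sum in~\eqref{Phi} are non-zero. In particular, for $k=2$ admissibility is equivalent to $\Phi\geq0$.
\end{Th}

\begin{Cor}\label{SpanCor}
For any positive $\lambda<1/(2+\sqrt2)$ there is $c>0$ with the following property. Among any three binary words of a sufficiently large length $n$ there are two, $x$ and $y$, such that
\[
\LCS(x_I,y_J)\geq\lambda(|I|+|J|)+cn
\]
for some $I$ and $J$. For $\lambda=1/(2+\sqrt2)$ this is false, even if three is replaced with any larger number.
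\end{Cor}
The words $1^n$ and $2^n$ show that two words are not enough.

\section{Codes of prescribed composition}\label{S4}
For a vector $p$ with non-negative coordinates, let $\Lambda(p)$ be the unique root $\lambda\geq0$ of the equation
\begin{equation}\label{Lam}
\lambda^2=\sum_\sigma(p_\sigma-\lambda)_+^2 .
\end{equation}
The set $\{(p,\lambda):\|(p-\lambda)_+\|_2\leq\lambda\}$ is a convex cone. Thus $\Lambda$ is convex and homogeneous of degree one. It is also monotone, and therefore continuous. We call a letter $\sigma$ \emph{frequent} if $p_\sigma>\Lambda(p)$.

\begin{Th}\label{CodeTh}
For any $k\geq2$ and any probability vector $p$,
\[
\delta(p)\geq1-2\Lambda(p).
\]
Equality holds provided at most two letters are frequent.
\end{Th}

\paragraph{Binary codes of relative weight $w$.} Solving~\eqref{Lam}, we obtain
\[
\delta(w,1-w)=\begin{cases}
2\sqrt{2w(1-w)}-1,& \frac13\leq w\leq\frac23;\\
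\min(w,1-w),&\text{otherwise.}
\end{cases}
\]
So, the attack that deletes every occurrence of the rarer letter is optimal exactly when the frequency of that letter is at most $1/3$. The value at $w=1/2$ is due to~\cite{BGH} and~\cite{Ha}.

\paragraph{Ternary codes.} Let $p_3$ be the smallest frequency. By convexity, $\Lambda(p)\geq(1-p_3)/(2+\sqrt2)$. Therefore the third letter is not frequent, and $\delta(p)=1-2\Lambda(p_1,p_2)$, whenever $p_3\leq(3-\sqrt2)/7=0.2265\ldots$

\paragraph{Uniform composition.} Here $\Lambda=1/(k+\sqrt k)$, and the lower bound is that of~\cite{BGH}.

\section{Proof of Theorem~\ref{PairTh}}\label{S5}
We need one lemma for each implication. Let $p,q,\lambda,\mu$ be rational, with $\Phi\geq0$. Put $a_\sigma=(p_\sigma-\lambda)_+$. We may choose rational $\lambda_1,\dots,\lambda_k$ such that
\begin{equation}\label{Split}
\sum_\sigma\lambda_\sigma=\lambda,\qquad \mu\lambda_\sigma\geq a_\sigma(q_\sigma-\mu)_+ .
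\end{equation}
Define the vectors $p^1,\dots,p^k$ by
\[
p^\sigma_\tau=\frac{\lambda_\sigma}{\lambda}\min(p_\tau,\lambda)+a_\sigma\mathbf 1_{\tau=\sigma}.
\]
Their sum is $p$. Let $D$ be a common denominator of all $p^\sigma_\tau$ and $q_\tau$. For an integer vector $v$, write $[v]$ for the word $1^{v_1}2^{v_2}\cdots k^{v_k}$. If each of the integers $D,\alpha,\beta,L$ divides the next one, set
\[
g(\alpha,\beta)=\Big([\alpha p^1]^{\beta/\alpha}\,[\alpha p^2]^{\beta/\alpha}\cdots[\alpha p^k]^{\beta/\alpha}\Big)^{L/\beta}.
\]
This word has length $L$, composition $p$, and at most $k^2L/\alpha$ runs. For uniform $p$ it is essentially the ``dirty'' word of~\cite{BGH}.

\begin{Le}[Nesting lemma]\label{Nest}
Let $x=g(\alpha,\beta)$. Let $y$ have at most $\rho$ runs and be a power of a word of length $\beta'$ and composition $q$. Then, for all $I$ and $J$,
\[
\LCS(x_I,y_J)\leq\lambda|I|+\mu|J|+C\Big(\alpha\rho+\beta+\frac{(\alpha+\beta')L}{\beta}\Big),
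\]
where $C$ depends on $k,\lambda,\mu$ only.
\end{Le}

The second lemma concerns binary words, whose letters we now denote by $0$ and $1$. Let $N(x)$ be the number of ones in $x$, and let $Z(I)$ be the number of ones minus the number of zeros in $x_I$. For a real $r\geq0$ put
\begin{equation}\label{B}
B_r(x)=N(x)-\max\sum_j\big(Z(I_j)-r\big).
\end{equation}
The maximum is taken over all families, possibly empty, of non-overlapping integer intervals. Clearly $B_0=0$, and $B_r(x)$ does not change if $x$ is reversed. If $x$ has length $n$, then $r\mapsto B_r(x)/n$ is non-decreasing and $1$-Lipschitz. Splitting one interval of the family, we also get
\begin{equation}\label{Add}
B_r(x)+B_r(y)-r\leq B_r(xy)\leq B_r(x)+B_r(y).
\end{equation}
Let $M(x,y)$ be the number of pairs $(i,j)$ with $x_i=y_j$.

\begin{Le}[Level lemma]\label{Level}
Let $x$ and $y$ be binary words of lengths $n$ and $m$, let $r\geq0$. There exist a set $E\subset[0,n]\times[0,m]$, a function $\psi$ on this rectangle, and a function $\ell\geq0$ on the line with the following properties.
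\begin{enumerate}
\item The function $\psi(s,t)$ is non-decreasing in $s$, non-increasing in $t$, and $1$-Lipschitz in each variable. At integer points it differs by at most $r$ from
\[
\big(s-B_r(x_{[0,s]})\big)-\big(t-B_r(y_{[0,t]})\big).
\]
\item For any integer intervals $I$ and $J$,
\[
|E\cap(I\times J)|\geq M(x_I,y_J)-\big(B_r(x_I)+r\big)\big(B_r(y_J)+r\big).
\]
\item We have $\int_A\ell=|E\cap\psi^{-1}(A)|$ for any interval $A$. If $E\cap\{\psi=c\}\subset I\times J$, then $\LCS(x_I,y_J)\geq\ell(c)$.
\end{enumerate}
\end{Le}
The idea of reading the two words from opposite ends with bounded walks and sorting selected matches into levels is due to Hamai~\cite{Ha}. We give a proof because we need the estimate for unrelated words and for real $r$.

\begin{proof}[Proof of Theorem~\ref{PairTh}]
Let $\Phi\geq0$. Admissible quadruples form a closed set, and $\Phi$ becomes positive when $\lambda$ is increased. So we may assume the data are rational. For a large integer $Q$ take
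\[
L=DQ^3,\qquad x=g(D,DQ^2),\qquad y=[DQq]^{Q^2}.
\]
The error term in Lemma~\ref{Nest} is $O(L/Q)$, which proves~\eqref{Adm}.

Now let the quadruple be admissible, and let the terms of the sum in~\eqref{Phi} vanish for all letters except two, which we call $0$ and $1$. Let $\Phi_0$ be the function~\eqref{Phi} with the sum restricted to these two letters. Assume, on the contrary, that $\Phi_0(p,q,\lambda,\mu)<0$.

\emph{Reduction to evenly spread words.} Rescale $[0,n]$ to $[0,1]$. Along a subsequence, the normalized counting functions of the letters of $x$ and $y$ converge uniformly to the primitives of some functions $p(s)$ and $q(t)$. Their averages are $p$ and $q$. By Jensen's inequality in each variable,
\[
\int_0^1\!\!\int_0^1\Phi_0(p(s),q(t),\lambda,\mu)\,ds\,dt\leq\Phi_0(p,q,\lambda,\mu)<0 .
\]
Choose Lebesgue points $s$ and $t$ at which the integrand is negative. Pass to subwords around these points whose relative length tends to zero sufficiently slowly, and replace $p,q$ with $p(s),q(t)$. Then~\eqref{Adm} and $\Phi_0<0$ still hold. In addition, $x_I$ contains $p_\sigma|I|+o(n)$ letters $\sigma$, uniformly in $I$, and similarly for $y$.

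\emph{One letter.} Take $|I|\sim q_\sigma n$ and $|J|\sim p_\sigma n$, and match the letters $\sigma$ only. Then~\eqref{Adm} gives $p_\sigma q_\sigma\leq\lambda q_\sigma+\mu p_\sigma$, that is, $(p_\sigma-\lambda)(q_\sigma-\mu)\leq\lambda\mu$. Since $\Phi_0<0$, both terms of its sum are non-zero. Thus $p_0,p_1>\lambda$ and $q_0,q_1>\mu$.

\emph{Two letters.} Delete all the other letters. Divide $p_0,p_1,\lambda$ by $p_0+p_1$, and divide $q_0,q_1,\mu$ by $q_0+q_1$. We obtain evenly spread binary words of comparable lengths $n$ and $m$ that satisfy~\eqref{Adm}, and the sign of $\Phi_0$ is unchanged.

We may assume $p_1\leq p_0$. Then $Z(I)\leq r_0$ for all subwords of $x$, where $r_0=o(n)$. Hence $B_{r_0}(x)=N(x)>\lambda n$. By continuity, there is $r=o(n)$ such that $B_r(x)=\lambda n$. Write $B_r(y)=\theta m$. We know nothing about $\theta\in[0,1]$, but it will cancel.

Apply Lemma~\ref{Level}. Let $I_c$ and $J_c$ be the projections of $\{\psi=c\}$ onto the axes. They are intervals, for instance $I_c=\{s:\psi(s,m)\leq c\leq\psi(s,0)\}$. By the first property,
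\[
\int|I_c|\,dc=(1-\theta)nm+o(n^2),\qquad\int|J_c|\,dc=(1-\lambda)nm+o(n^2).
\]
By~\eqref{Adm}, $\ell(c)\leq\lambda|I_c|+\mu|J_c|+o(n)$. Integrate this over the range of $\psi$, whose length is $O(n)$, and use the second property:
\[
p_0q_0+p_1q_1-\lambda\theta\leq\lambda(1-\theta)+\mu(1-\lambda)+o(1).
\]
Therefore $\Phi_0=\lambda+\mu-\lambda\mu-p_0q_0-p_1q_1\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Nest}]
Call each displayed copy of $[\alpha p^\sigma]^{\beta/\alpha}$ in $x$ a $\sigma$-segment, and each copy of $[\alpha p^\sigma]$ in it a period. Give this period the weight $\alpha\lambda_\sigma$. By~\eqref{Split}, the periods contained in $I$ have total weight at most $\lambda(|I|+2\beta)$.

Cut a common subsequence into pieces, each lying in one segment of $x$ and one run of $y$. At most $\rho+kL/\beta$ pieces are needed. Suppose a piece consists of $\nu$ letters $\tau$ in a $\sigma$-segment. Then at least $\nu/(\alpha p^\sigma_\tau)-2$ whole periods lie between its first and last letters. These periods are different for different pieces, so
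\begin{equation}\label{Weights}
\sum_{\text{pieces}}\nu\,\frac{\lambda_\sigma}{p^\sigma_\tau}\leq\lambda(|I|+2\beta)+2\alpha\lambda\Big(\rho+\frac{kL}\beta\Big).
\end{equation}
The coefficient $\lambda_\sigma/p^\sigma_\tau$ is at least $1$ unless $\tau=\sigma$ and $a_\sigma>0$. In that case it falls short of $1$ by $a_\sigma/(\lambda_\sigma+a_\sigma)$.

Let the matches of a given $\sigma$-segment occupy the interval $J'$ in $y$. At most $q_\sigma(|J'|+\beta')$ of them use the letter $\sigma$. By~\eqref{Split}, $a_\sigma q_\sigma\leq\mu(\lambda_\sigma+a_\sigma)$. So the total shortfall in this segment is at most $\mu(|J'|+\beta')$. The intervals $J'$ do not overlap. Thus the length of the subsequence exceeds the left hand side of~\eqref{Weights} by at most $\mu|J|+\mu k\beta'L/\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Level}]
The \emph{walk} of a binary word starts at $0$ and moves with velocity $+1$ on ones and $-1$ on zeros, except that it is held in place when this would take it out of $[0,r]$.

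We claim that it moves upwards during the total time $B_r$. This is clear for $r=0$, so let $r>0$. Let $h(I)$ be the time in $I$ during which the walk is held on a letter $1$. Then $Z(I)\leq r+h(I)$ for any $I$. Equality holds if $I$ runs from the beginning of an excursion from $0$ to the last visit of this excursion to $r$. Such intervals have integer endpoints and contain all the holding time on ones. So the maximum in~\eqref{B} equals the total holding time on ones, as claimed. Applying this to prefixes and using~\eqref{Add}, we see that the time of upward motion in an integer interval $I$ lies between $B_r(x_I)-r$ and $B_r(x_I)$.

Let $\eta(t)$ be the walk of $y$. Let $\xi(s)$ be the walk of the reversed word $x$, taken at time $n-s$. Put
\begin{align*}
X_0(s)&=s-|\{\xi'<0\}\cap[0,s]|,& X_1&=X_0-\xi,\\
Y_0(t)&=t-|\{\eta'>0\}\cap[0,t]|,& Y_1&=Y_0+\eta-r.
\end{align*}
All four functions have slopes $0$ and $1$. Moreover, $X_\sigma$ and $Y_\sigma$ have slope $1$ on the letters $\sigma$. Set
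\[
\psi_\sigma(s,t)=X_\sigma(s)-Y_\sigma(t),\qquad\psi=\min(\psi_0,\psi_1).
\]
We have $\psi_1-\psi_0=r-\xi-\eta$, so $\psi_0-r\leq\psi\leq\psi_0$. The first property follows.

Let $E$ consist of the points of the open unit squares with equal letters near which $\psi=s-t+\mathrm{const}$. Up to a null set, a point with the letters $0,0$ can be missing from $E$ only if $\xi+\eta>r$. A point with the letters $1,1$ can be missing only if $\xi+\eta<r$. In both cases neither walk is held there.

Let $n_\sigma(u)$ be the number of times $\xi$ passes the height $u$ on the letters $\sigma$ of $x_I$. Define $m_\sigma(v)$ similarly for $\eta$ and $y_J$. The missing area in $I\times J$ is at most
\[
\iint_{u+v>r}n_0(u)m_0(v)\,du\,dv+\iint_{u+v<r}n_1(u)m_1(v)\,du\,dv,\qquad u,v\in[0,r].
\]
Upward and downward crossings of a height alternate, so $n_0\leq n_1+1$ and $m_0\leq m_1+1$ almost everywhere. Hence the sum is at most $\int_0^r(n_1+1)\int_0^r(m_1+1)$. Since $\int n_1\leq B_r(x_I)$ and $\int m_1\leq B_r(y_J)$, the second property is proved.

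On $E$, the function $\psi$ is locally strictly monotone in each variable. Together with global monotonicity, this shows that of two points of $E$ with the same value of $\psi$, one exceeds the other in both coordinates. Thus $E\cap\{\psi=c\}$ is an increasing chain of finitely many open segments of slope $1$. Let $\ell(c)$ be the measure of its projection onto the $s$-axis. The integral identity follows from the change of variables $(s,t)\mapsto(s,\psi)$ on $E$.

Finally, parametrize the chain by the measure of its projection. Take the points with parameters $\vartheta,\vartheta+1,\dots$, where $\vartheta>0$ is small and generic. There are at least $\ell(c)$ of them. They lie in different rows and columns of unit squares, so they form a common subsequence.
\end{proof}

\section{Proofs of Theorem~\ref{CodeTh} and Corollary~\ref{SpanCor}}\label{S6}
\subsection{Construction of the codes}
\begin{Le}\label{Inner}
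Let $p$ and $\lambda\geq\Lambda(p)$ be rational. For any $K$ and $\eps>0$ there are words $g_1,\dots,g_K$ of composition $p$ and of an arbitrarily large common length $L$ such that any two of them, $x$ and $y$, satisfy
\[
\LCS(x_I,y_J)\leq\lambda(|I|+|J|)+\eps L\qquad\text{for all }I,J.
\]
\end{Le}
\begin{proof}
We have $\Phi(p,p,\lambda,\lambda)\geq0$. Take $L=DQ^{2K+1}$ and $g_i=g(DQ^{K-i},DQ^{K+i})$. For $i>j$ apply Lemma~\ref{Nest} with $x=g_i$ and $y=g_j$. The error term is $O(L/Q)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{CodeTh}]
We may assume $2\Lambda(p)<1$. Fix a small $\eps$. Choose a rational probability vector $p'$ with $(1-\eps)p'\leq p$ and a rational $\lambda$ with $\Lambda(p')\leq\lambda\leq\Lambda(p)+\eps$.

Choose $K$ such that $K^\eps\geq8$. At most $4^mK^{(1-\eps)m}$ words in $[K]^m$ have a common subsequence of length at least $\eps m$ with a given word. So the greedy algorithm yields $2^m$ words with pairwise $\LCS<\eps m$. In these outer words, replace each letter $i$ with the block $g_i$ that Lemma~\ref{Inner} provides for $p'$ and $\lambda$.

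A common subsequence of two resulting words visits at most $2m$ pairs of blocks. The pairs with different indices contribute at most $2\lambda mL+2\eps mL$ matches. Among the visited pairs with equal indices, choose a maximal family in which no block is used twice. It is a common subsequence of the outer words, so it has fewer than $\eps m$ members. Any other such pair shares a block with one of them. Therefore these pairs contribute at most $2\eps mL$ matches.

We have obtained $2^m$ words of length $mL$ with pairwise $\LCS\leq(2\Lambda(p)+6\eps)mL$. A common suffix of length $O(\eps mL)$ makes their composition $p+o(1)$ and changes each $\LCS$ by $O(\eps mL)$. Since $L$ does not depend on $m$, we get $\delta(p)\geq1-2\Lambda(p)-O(\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SpanCor}]
Two of the three words have the same majority letter. If the first assertion fails, then by compactness $(p,q,\lambda,\lambda)$ is admissible for some $p$ and $q$ with the same majority letter. However, by Chebyshev's sum inequality,
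\[
\sum_\sigma(p_\sigma-\lambda)_+(q_\sigma-\lambda)_+\geq\tfrac12(1-2\lambda)^2>\lambda^2 .
\]
This contradicts Theorem~\ref{PairTh}. The second assertion follows from Lemma~\ref{Inner} with $p=(\frac12,\frac12)$ and rational $\lambda$ decreasing to $1/(2+\sqrt2)$.
\end{proof}

\subsection{Two codewords with a long common subsequence}
\begin{St}\label{Conv}
Let $R,\eps>0$ and let $n$ be sufficiently large. Any $2^{Rn}$ binary words of length $n$ and of the same composition $p$ include two with $\LCS\geq(2\Lambda(p)-O(\eps))n$. The implicit constant is absolute, and the bound on $n$ does not depend on $p$.
\end{St}

Call a binary word $u$ of length $L$ \emph{$(r,\kappa)$-uniform} if, for any integer interval $I$,
\[
\Big|N(u_I)-\frac{|I|}LN(u)\Big|\leq\kappa L,\qquad\Big|B_r(u_I)-\frac{|I|}LB_r(u)\Big|\leq\kappa L.
\]
As in~\cite{Ha}, we count levels in a diagonal band.

\begin{Le}\label{Band}
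Let $u$ and $v$ be $(r,\kappa)$-uniform words of length $L$ and of the same composition $p$. Assume $r+1\leq\kappa L$, $|B_r(u)-B_r(v)|\leq\kappa L$, and $b=B_r(u)/L\leq\frac12$. Then
\[
\LCS(u,v)\geq\Big(\frac{p_0^2+p_1^2-b^2}{1-b}-O(\kappa^{1/4})\Big)L .
\]
\end{Le}
\begin{proof}
Apply Lemma~\ref{Level}. By uniformity, $\psi=(1-b)(s-t)+O(\kappa L)$. Moreover, $E$ has density at least $p_0^2+p_1^2-b^2-O(\kappa^{1/2})$ in each integer square of side $\lceil\kappa^{1/2}L\rceil$. Let $w=\kappa^{1/4}L$. The band $|s-t|\leq w$ contains non-overlapping squares of this size with total area $2wL(1-O(\kappa^{1/4}))$. The values of $\psi$ on the band lie in an interval of length $2w(1-b+O(\kappa^{1/4}))$. It remains to average $\ell$ over this interval.
\end{proof}

The next lemma is a standard energy increment argument. Compare with the regularity lemmas for words in~\cite{APP} and~\cite{GHL}.

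\begin{Le}\label{Reg}
Let $\mathcal R\subset[0,\infty)$ be finite and let $\eps,\kappa>0$. For any sufficiently large $L_1$ there is a finite set $\mathcal L$ of multiples of $L_1$ with the following property. For any binary word $x$ of a sufficiently large length $n$ there is $L\in\mathcal L$ such that, when $x$ is cut into consecutive blocks of length $L$, all but $\eps n$ letters lie in blocks that are $(r,\kappa)$-uniform for every $r\in\mathcal R$.
\end{Le}
\begin{proof}
Let $d=|\mathcal R|+1$. Let $f\colon[0,n]\to[0,1]^d$ have as its coordinates the word $x$ and, for each $r\in\mathcal R$, the indicator of the upward motion of its walk. Take integers $Q\geq6/\kappa$ and $S\geq18d/(\eps\kappa^2)$, and put $L_j=L_1Q^{j-1}$. Discarding a bounded suffix, we may assume $L_{S+1}$ divides $n$.

Let $f_j$ be the average of $f$ over the blocks of length $L_j$. By orthogonality, $\|f_j-f_{j+1}\|_2^2\leq dn/S$ for some $j\leq S$. Put $L=L_{j+1}$. On all but an $\eps/2$ fraction of the blocks of length $L$ we have $\int|f_j-f_{j+1}|\leq\kappa L/3$. For an interval $I$ in such a block,
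\[
\Big|\int_I(f-f_{j+1})\Big|\leq\frac{\kappa L}3+\frac{2L}Q\leq\frac{2\kappa L}3
\]
in each coordinate. The number $B_r(x_I)$ differs from the corresponding coordinate of $\int_If$ by at most $r$. Therefore the block is uniform, provided $L_1\geq6\max\mathcal R/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Conv}]
We may assume $1/\eps$ is an integer larger than $6$. Choose $L_0$ such that $(L_0+1)^{1/L_0}\leq2^{R/3}$. Put $\mathcal R=\eps\mathbb Z\cap[0,2L_0]$ and $\kappa=\eps^4$. Let $L_1\geq(2L_0+1)/\kappa$ be a large multiple of $L_0$. For each word we record:
\begin{itemize}
\item the length $L$ given by Lemma~\ref{Reg};
\item the number of ones in each block of length $L_0$;
\item for each block $u$ of length $L$, whether it is uniform for all $r\in\mathcal R$, and the integers $\lfloor B_r(u)/(\kappa L)\rfloor$, $r\in\mathcal R$.
\end{itemize}
The number of records is at most $|\mathcal L|\,2^{Rn/3}\big(2(1+1/\kappa)^{|\mathcal R|}\big)^{n/L_1}$. This is less than $2^{Rn}$ if $L_1$ and then $n$ are large. Choose two words with the same record.

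Let $u$ and $v$ be their corresponding uniform blocks. They have the same composition $p'$. Put $\lambda=\Lambda(p')$. We claim that
\begin{equation}\label{Block}
\LCS(u,v)\geq(2\lambda-O(\eps))L .
\end{equation}
If $\max(p'_0,p'_1)\geq2/3$, then $2\lambda=\max(p'_0,p'_1)$, and it suffices to match the majority letter. Otherwise both letters are frequent, $\lambda\leq1/3$, and
\begin{equation}\label{Quad}
(p'_0)^2+(p'_1)^2=2\lambda-\lambda^2 .
\end{equation}

\emph{Case $B_{2L_0}(u)\leq\lambda L$.} For any interval $I$, the number $Z(I)-2L_0$ does not exceed the sum of $Z(\Delta)_+$ over the blocks $\Delta\subset I$ of length $L_0$. By~\eqref{B}, $B_{2L_0}(u)$ is then at least the total number of minority letters in the blocks $\Delta$ of $u$. Match the majority letters in each pair of corresponding blocks $\Delta$. This gives $\LCS(u,v)\geq(1-\lambda)L\geq2\lambda L$.

\emph{Case $B_{2L_0}(u)>\lambda L$.} The function $r\mapsto B_r(u)/L$ is $1$-Lipschitz and vanishes at zero. So $|B_r(u)/L-\lambda|\leq\eps$ for some $r\in\mathcal R$. Lemma~\ref{Band} and~\eqref{Quad} give
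\[
\frac{\LCS(u,v)}L\geq\frac{2\lambda-2\lambda^2}{1-\lambda}-O(\eps)=2\lambda-O(\eps).
\]

Thus~\eqref{Block} is proved. Sum it over the uniform blocks. They cover all but $\eps n$ letters, so the convexity of $\Lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{CodeTh}]
Let no letter other than $1$ and $2$ be frequent. Then $\Lambda(p)=\Lambda(p_1,p_2)$ by~\eqref{Lam}. Given codes of positive rate, pass to subcodes of constant composition and delete all the letters except $1$ and $2$. The resulting binary words have length $(p_1+p_2+o(1))n$.

If two of them coincide, this word is a common subsequence of two codewords, and $p_1+p_2\geq2\Lambda(p_1,p_2)$ by the subadditivity of $\Lambda$. Otherwise we apply Proposition~\ref{Conv} and use the homogeneity of $\Lambda$. In both cases two codewords have $\LCS\geq(2\Lambda(p)-o(1))n$.
\end{proof}

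\section{Limitations of the method}\label{S7}
We expect Theorems~\ref{PairTh} and~\ref{CodeTh} to hold without the restriction to two letters, but we have not proved this. The uniform composition would then give the threshold $1-2/(k+\sqrt k)$ for every $k$. For $k=3$ this is $0.577\ldots$, whereas keeping the two most common letters only gives the upper bound $0.609\ldots$

The restriction enters through Lemma~\ref{Level}. Its proof uses that a walk on a segment crosses each height upwards and downwards almost equally often. With three letters the analogous walk moves in a polygon and may circulate there, as it does for the word $(1^a2^a3^a)^m$. The count of the selected matches then contains a term that depends on the circulation of both walks. We do not know how to compensate for this term when it is negative.

\end{document}
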